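\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\title[Almost tangential stable minimal capillary surfaces]{A short proof of the classification of almost tangential stable minimal capillary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have classified the compact minimal capillary surfaces with capillary angle near $0$ or $\pi$ in two settings: the stable ones on a nonflat complete embedded minimal surface of finite total curvature, and the weakly stable ones on a closed surface whose mean curvature is positive and has no degenerate maxima. We give a short, self-contained proof of both results. Explicit test functions in the stability inequality take the place of curvature estimates up to the boundary and of the analysis of limiting free boundary problems.
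\end{abstract}
\maketitle

\section{Introduction}

Consider a properly embedded surface $S\subset\R^3$ of positive reach whose complement has two components, and fix one of them, $D(S)$. We write $\nu(S)$ for the unit normal that points out of $D(S)$ and $H$ for the corresponding mean curvature, so that $H=2$ for the unit ball. In this paper, a minimal capillary surface supported on $S$ with capillary angle $0<\theta<\pi$ is a nonempty compact embedded minimal surface $\Sigma$ with unit normal $\nu$ such that
$$
\Gamma=\partial\Sigma\subset S,\qquad \Sigma\setminus\Gamma\subset D(S),\qquad\text{and}\qquad \nu\cdot\nu(S)=\cos\theta\text{ on }\Gamma .
$$
The second variation of the free energy at $\Sigma$ is the quadratic form
\begin{equation}\label{Q}
Q(f)=\int_\Sigma\big(|\nabla f|^2-|h|^2f^2\big)+\int_\Gamma\Big(\kappa-\frac{H}{\sin\theta}\Big)f^2 .
\end{equation}
Here, $h$ is the second fundamental form of $\Sigma$ and $\kappa$ is the geodesic curvature of $\Gamma\subset\Sigma$, which equals $1$ for the unit disk. We call $\Sigma$ stable if $Q\geq0$, and weakly stable if $Q(f)\geq 0$ whenever $\int_\Gamma f=0$.

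The boundary condition degenerates as $\theta$ approaches $0$ or $\pi$. M.~Eichmair and T.~Koerber \cite{EK} have determined all stable, respectively weakly stable, solutions in this regime for two classes of support surfaces. Our purpose is to give a simpler proof of their theorems.

\subsection*{Outline of our results}
Reversing $\nu$ replaces $\theta$ by $\pi-\theta$, so we only consider $\theta$ close to $\pi$. The four theorems below are \cite[Theorems 1--3, 5, and 6]{EK}. In \cite{EK}, capillary surfaces are also required to separate $D(S)$. The surfaces that we construct do so, and our uniqueness proofs do not use this condition.

\subsubsection*{Complete embedded minimal surfaces with finite total curvature}
Let $S$ be such a surface, other than a plane. We rotate $S$ so that its ends $S^1,\dots,S^m$ are horizontal, number them from top to bottom, and take $D(S)$ to be the side that lies above $S^1$.

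\begin{thm}\label{A}
There are $\theta_0<\pi$ and stable minimal capillary surfaces $\Sigma^1(\theta)$ supported on $S$ with capillary angle $\theta\in(\theta_0,\pi)$ such that
\begin{itemize}
\item[$\circ$] the curves $\partial\Sigma^1(\theta)$ lie in $S^1$ and cover $S^1$ up to a bounded set,
\item[$\circ$] $\sin(\theta)\,\Sigma^1(\theta)$ tends smoothly to a round disk centered at the origin as $\theta\nearrow\pi$, and
\item[$\circ$] the surfaces $\Sigma^1(\theta)$ are the leaves of a smooth foliation.
\end{itemize}
\end{thm}

If $m$ is even, then $D(S)$ also contains the region below $S^m$. Turning $S$ upside down, we obtain a second family $\Sigma^m(\theta)$.

\begin{thm}\label{B}
Let $\Sigma$ be a stable minimal capillary surface supported on $S$ whose capillary angle $\theta$ is sufficiently close to $\pi$, depending only on $S$. If $m$ is odd, then $\Sigma=\Sigma^1(\theta)$. If $m$ is even, then $\Sigma$ is one of $\Sigma^1(\theta)$, $\Sigma^m(\theta)$, and $\Sigma^1(\theta)\cup\Sigma^m(\theta)$.
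\end{thm}

\subsubsection*{Closed support surfaces with positive mean curvature}
Now let $S$ be closed with $H>0$.

\begin{thm}\label{C}
Let $z_0\in S$ be a critical point of $H$ with $\nabla^2H(z_0)<0$. There are $\theta_0<\pi$ and weakly stable minimal capillary surfaces $\Sigma^{z_0}(\theta)$ supported on $S$ with capillary angle $\theta\in(\theta_0,\pi)$ such that
\begin{itemize}
\item[$\circ$] the curves $\partial\Sigma^{z_0}(\theta)$ cover a punctured neighborhood of $z_0$ in $S$,
\item[$\circ$] $(\Sigma^{z_0}(\theta)-z_0)/\sin\theta$ tends smoothly to a round disk centered at the origin as $\theta\nearrow\pi$, and
\item[$\circ$] the surfaces $\Sigma^{z_0}(\theta)$ are the leaves of a smooth foliation.
\end{itemize}
\end{thm}

We say that $H$ has no degenerate maxima if $\nabla^2H<0$ at every critical point where $\nabla^2H\leq0$. This is the sense in which the term is used in the proof of \cite[Theorem 6]{EK}.

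\begin{thm}\label{D}
Assume that $H$ has no degenerate maxima. Let $\Sigma$ be a weakly stable minimal capillary surface supported on $S$ whose capillary angle $\theta$ is sufficiently close to $\pi$, depending only on $S$. Then $\Sigma=\Sigma^{z_0}(\theta)$ for a local maximum $z_0$ of $H$.
\end{thm}

\subsection*{Outline of related results}
The only earlier proof that we know of is the one in \cite{EK}. It rests on local curvature estimates up to the boundary that are uniform in $\theta$. These are obtained from nested blowup arguments in the spirit of O.~Chodosh, N.~Edelen, and C.~Li \cite{CEL}. The wetted regions then converge to possibly self-touching domains that carry solutions of overdetermined problems, and these solutions are classified. We neither use nor reprove this theory, which is of independent interest.

Three ideas are taken from \cite{EK}: to apply the Harnack inequality to the distance from $S$, see also \cite{CEL}; that stability excludes a Jacobi field with zero boundary values; and to construct the model surfaces by perturbing round disks. The reduction in Section \ref{sec:CD} is of the type used by R.~Ye \cite{Ye} and, for Serrin's problem, by M.~Fall and I.~Minlend \cite{FM}.

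Our other tools also have precedents. The reciprocal of the conformal factor appears in the proofs of the stable Bernstein theorem \cite{dCP,FCS}. The superharmonic function in Lemma \ref{local} is that of F.~Forstneri\v c \cite{Forstneric}, see also \cite{CM}, and we use it as in the Lipschitz estimate of H.~Alt and L.~Caffarelli \cite{AC}. The length bound in Lemma \ref{small} adapts an estimate of E.~Longa \cite[Theorem E]{Longa}. The test function in Lemma \ref{sharp} is modeled on that of J.~Barbosa and M.~do Carmo \cite{BdC}. Lemma \ref{strong} starts from Hurwitz's proof of the isoperimetric inequality, and the use of the Hopf differential for capillary disks goes back to J.~Nitsche \cite{Nitsche}.

\subsection*{Outline of our arguments}
Let $\eps=\sin\theta$ and let $d$ be the distance from $S$.

\textbf{Step 1.} Let $S$ be minimal. Testing $Q$ with the reciprocal of the conformal factor gives a distortion estimate for stable disks that does not involve $\theta$. If $\Sigma$ meets a fixed compact set, the maximum principle then yields $d=O(\eps)$ on all of $\Sigma$. In this case, $Q$ is not semidefinite on the span of $1$ and $d$. Stable surfaces therefore leave every compact set; see Proposition \ref{escape}.

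\textbf{Step 2.} Let $S$ be closed with $H>0$. Conformal balancing shows that $\Sigma$ has diameter $O(\eps)$. A test function that comes from the dilation $(x_1,x_2,x_3)\mapsto(t\,x_1,t\,x_2,t^2x_3)$ shows that $\Sigma$ is a disk for which the isoperimetric inequality is almost an equality. Linear estimates in conformal coordinates improve this to $C^{2,1/2}$-closeness to a round disk; see Proposition \ref{round}.

\textbf{Step 3.} After rescaling, the capillary problem depends smoothly on $\eps$ across $\eps=0$, and the implicit function theorem produces both families. Theorem \ref{B} follows from Step 1 by comparison with the leaves $\Sigma^1(\theta)$. Theorem \ref{D} follows from Step 2 and local uniqueness.

\section{A distortion estimate for stable minimal capillary surfaces}\label{sec:distortion}

Our notation and some standard identities are collected in Appendix \ref{app:capillary}, and the classical results that we quote in Appendix \ref{app:classical}. In this section, $S$ is minimal and $\Sigma$ is a connected stable minimal capillary surface supported on $S$. The first lemma is known; see \cite[Theorem A]{Longa} and \cite[Lemma 49]{Penrose}.

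\begin{lem}\label{disk}
$\Sigma$ is a disk, $Q(1)\leq2\pi$, and $\nu(\Sigma)\subset\mathbb S^2$ has area at most $2\pi$.
\end{lem}
\begin{proof}
By \eqref{Q1}, $0\leq Q(1)=2\pi\chi(\Sigma)-\frac12\int_\Sigma|h|^2$. If $\chi(\Sigma)=0$, then $h=0$ and $Q(1)=0$. Since $Q\geq0$, this gives $\int_\Gamma\kappa f=Q(1,f)=0$ for all $f$, so that $\Gamma$ consists of closed geodesics of a plane. This is absurd. Thus $\chi(\Sigma)=1$. The last claim holds because the Jacobian of $\nu$ is $\frac12|h|^2$.
\end{proof}

Let $X:\D\to\Sigma$ be any conformal diffeomorphism and let $\lambda$ be its conformal factor. We define $\ell>0$ by
$$
\ell^{-2}=\frac1{2\pi}\int_{\partial\D}\lambda^{-2}.
$$

\begin{lem}\label{distortion}
For every $r\in(0,1)$, there is $C_r>1$ depending only on $r$ such that $C_r^{-1}\ell\leq\lambda\leq C_r\,\ell$ on $\D_r$.
\end{lem}
\begin{proof}
By scaling, we may assume that $\ell=1$. Let $w=1/\lambda$. By \eqref{conformal} and the divergence theorem,
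\begin{align*}
0\leq Q(w)&=\int_\D\big(|\nabla w|^2-|\nabla\nu|^2w^2\big)+\int_{\partial\D}(1+\partial_r\log\lambda)\,w^2\\
&=\int_{\partial\D}w^2-\int_\D|\nabla w|^2-\frac12\int_\D|\nabla\nu|^2w^2 .
\end{align*}
Since $\int_{\partial\D}w^2=2\pi$, the $W^{1,2}(\D)$-norm of $w$ is bounded by an absolute constant.

By Lemma \ref{disk}, $\nu$ omits three points whose mutual distances exceed an absolute positive constant. By Montel's theorem, $\Delta\log w=-\frac12|\nabla\nu|^2$ is bounded on each $\D_s$, $s<1$, in terms of $s$. On $\D_s$, $\log w$ therefore differs from a harmonic function $u$ by a bounded amount. The mean value inequality for $e^{2u}$ bounds $w$ from above on smaller disks.

Suppose that there is no uniform lower bound on $\D_r$. By the Harnack inequality, there is then a sequence of such functions $w$ that tends to $0$ locally uniformly in $\inte\D$, and hence weakly in $W^{1,2}(\D)$. As the trace operator into $L^2(\partial\D)$ is compact, this contradicts $\int_{\partial\D}w^2=2\pi$.
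\end{proof}

\section{Divergence of stable minimal capillary surfaces}\label{sec:escape}

In this section, $S$ is as in Theorem \ref{A} and $\Sigma$ is a connected stable minimal capillary surface supported on $S$. We use the description of $S$ and the number $d_0$ from Appendix \ref{app:ends}. We show that $\Sigma$ leaves every compact set as $\eps\to0$. Constants may depend on $S$ and on the compact set in question, but not on $\Sigma$ or $\theta$. Let
$$
\delta=\eps\,\min\{1,|\Gamma|\}.
$$

\begin{lem}\label{local}
Let $K\subset\R^3$ be compact. If $\eps$ is sufficiently small, then $d\leq C\delta$ and $|\nu-n|\leq C\eps$ on $\Sigma\cap K$.
\end{lem}
\begin{proof}
Both estimates hold on $\Gamma$, so let $p\in K\cap\Sigma\setminus\Gamma$. We have $\dist_\Sigma(p,\Gamma)\leq C$. Otherwise, Schoen's estimate would produce a plane in $\cl D(S)$ as a limit, and there is no such plane. Choose $X$ as in Section \ref{sec:distortion} with $X(0)=p$. Since $\min_{\D_{1/2}}\lambda\leq2\dist_\Sigma(p,\Gamma)$, Lemma \ref{distortion} gives $\ell\leq C$.

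By \eqref{laplace d}, $F=1-\exp(-c\,\min\{d,d_0\})$ is superharmonic on $\Sigma$ if $c=c(S)$ is large. Moreover, $F\geq0$, and $F=0$ and $|\nabla F|=c\,\eps$ on $\Gamma$. Comparing $F\circ X$ with a multiple of $-\log|\zeta|$ on $\D\setminus\D_{1/2}$, we obtain
\begin{equation}\label{hopf}
\min_{\D_{1/2}}F\circ X\leq C\eps\,\min_{\partial\D}\lambda\leq C\eps\,\min\{\ell,|\Gamma|\}.
\end{equation}
The functions $F\circ X$ are locally uniformly Lipschitz in $\inte\D$. By \eqref{hopf}, the Arzel\`a--Ascoli theorem, and the strong maximum principle, they tend to $0$ uniformly on $\D_{3/4}$ as $\eps\to0$. Thus $u=d\circ X$ satisfies $0<u<d_0$ on $\D_{3/4}$. By \eqref{laplace d} and $|\nabla u|\leq\lambda\leq C$, we have $|\Delta u|\leq C(u+|\nabla u|)$ there. The Harnack inequality, the interior gradient estimate, and \eqref{hopf} now give
$$
u(0)+|\nabla u(0)|\leq C\eps\,\min\{\ell,|\Gamma|\}.
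$$
Since $\ell\leq C$ and $\ell\leq C\lambda(0)$, it follows that $d\leq C\delta$ and $1-(\nu\cdot n)^2=|\nabla d|^2\leq C\eps^2$ at $p$.

Applied to a larger compact set, this shows that $\nu\cdot n\neq0$ along a shortest path from $p$ to $\Gamma$. Since $\nu\cdot n>0$ on $\Gamma$, the same is true at $p$. The assertion follows.
\end{proof}

Let $Z=\{|x'|\leq R,\ |x_3|\leq R\}$. We take $R$ so large that $|x_3|\leq R/2$ on $S\cap\{|x'|\leq R+1\}$ and that $S\cap\{|x'|\geq R-1\}$ consists of $m$ graphs on which $n$ is within $1/10$ of $e_3$ or $-e_3$. The components of $\cl D(S)\setminus\inte Z$ are the top component above $S^1$, the layers between two consecutive ends, and, if $m$ is even, the bottom component below $S^m$.

\begin{lem}\label{global}
If $\eps$ is sufficiently small and $\Sigma\cap Z\neq\emptyset$, then $d\leq C\delta$ and $\nu\cdot n>0$ on all of $\Sigma$.
\end{lem}
\begin{proof}
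Lemma \ref{local} gives the assertion on $\Sigma\cap Z$ and shows that $\Sigma$ misses the two horizontal faces of $Z$. It also shows that, on $(\Sigma\cap\partial Z)\cup(\Gamma\setminus Z)$, $\nu$ takes values in the closed caps of radius $1/5$ about $\pm e_3$. The complement of these caps is connected and has area greater than $2\pi$. As $\nu$ is constant or open, $\nu(\Sigma\setminus\inte Z)$ either contains this complement or misses it. By Lemma \ref{disk}, it misses it.

Let $N$ be a component of $\cl D(S)\setminus\inte Z$ and assume that $U=\{x\in\Sigma\cap N:\nu_3(x)>0\}$ is nonempty. The part where $\nu_3<0$ is treated in the same way, with up and down exchanged. By the previous paragraph, $U$ is compact and relatively open in $\Sigma\setminus\inte Z$. Since $\Sigma$ is connected, $U$ meets $\partial Z$. At a point of $U\cap(\partial Z\cup\Gamma)$, we have $d\leq C\delta$ and $n_3>0$. Hence $N$ is bounded from below by an end $S^i$, and
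\begin{equation}\label{height}
0\leq x_3-\psi^i(x')\leq C\delta
\end{equation}
on $U\cap(\partial Z\cup\Gamma)$.

We claim that $|x'|\geq R$ on $U$. If not, $N$ is the top component. The set $U\cap\{|x'|\leq R,\ x_3\geq R\}$ is then nonempty, compact, and disjoint from $\Gamma\cup Z$. Its vertical projection is open and closed in $\D_R$ and hence equal to $\D_R$. Let $U_0\neq\emptyset$ be the set of points of $U$ that have no point of $U$ vertically above them. We have just seen that $U_0\cap Z=\emptyset$. The set $U_0$ is open in $U$, because $U$ is compact and the projection is locally injective on $U$. It is also closed. Indeed, if $q\in U$ lies above $p\in U$, then $q\notin\Gamma$, so a neighborhood of $q$ in $\Sigma$ is a graph over a full neighborhood of $p'$, and the points of this graph that lie above points of $U$ belong to $U$. Thus $U_0$ is open and closed in $\Sigma$. This contradicts $\Sigma\cap Z\neq\emptyset$ and proves the claim.

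Since the vertical translates of $S^i$ are minimal, the maximum principle now extends \eqref{height} to $U$. In particular, $d\leq C\delta$ on $U$. As $S$ has positive reach, the nearest point of $S$ lies on $S^i$, so that $\nu\cdot n>0$ on $U$.
\end{proof}

\begin{prop}\label{escape}
If $\eps$ is sufficiently small, depending on $R$, then $\Sigma\cap Z=\emptyset$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{global}, $d\leq C\delta$ and $|n-\nu|\leq2\,|\nabla d|$ on $\Sigma$. Let $\omega=(1+|x|^2)^{-1/2}$. Since $\omega\leq\operatorname{div}_\Sigma(\omega\,x)$, we have $\int_\Sigma\omega\leq|\Gamma|$. We multiply \eqref{laplace d} by $d$, integrate by parts, use \eqref{decay}, and absorb the gradient term. This gives
\begin{equation}\label{energy}
\int_\Sigma|\nabla d|^2\leq C\delta^2\,|\Gamma|.
\end{equation}

Next, we show that $d$ is almost a subsolution of the Jacobi equation. With $A=D^2d$, we have $|A|^2=|\nabla n|^2+|A\nu|^2\leq|\nabla n|^2+C|\nabla d|^2$. Since $|h|=|\nabla\nu|$, \eqref{laplace d} implies that
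$$
-\Delta d-|h|^2d\leq d\,\big(|\nabla n|^2-|\nabla\nu|^2\big)+C|\nabla d|^2\leq2\,d\,\nabla n\cdot\nabla(n-\nu)+C|\nabla d|^2 .
$$
By \eqref{decay} and the minimality of $\Sigma$, $|\nabla n|+|\Delta n|\leq C\omega$. We multiply by $d^j$, where $j=0,1$, and integrate the first term on the right by parts. There is no boundary term because $d=0$ on $\Gamma$. Using \eqref{energy}, we find that
\begin{equation}\label{almost}
\int_\Sigma d^j\,(-\Delta d-|h|^2d)\leq C\delta^j\int_\Sigma\big(|\nabla d|^2+\omega\,d\,|\nabla d|\big)\leq C\delta^{j+2}\,|\Gamma| .
\end{equation}

By \eqref{frames}, $-\int_\Sigma\Delta d=\eps\,|\Gamma|$. Also, $Q(1,d)=-\int_\Sigma|h|^2d$. The two cases of \eqref{almost} therefore read
$$
\eps\,|\Gamma|\leq-Q(1,d)+C\delta^2\,|\Gamma|\qquad\text{and}\qquad Q(d)\leq C\delta^3\,|\Gamma|\leq C\eps^3\,|\Gamma|^2 .
$$
Since $Q\geq0$, we have $Q(1,d)^2\leq Q(1)\,Q(d)\leq2\pi\,Q(d)$. Thus $\eps\,|\Gamma|\leq C\eps^{3/2}\,|\Gamma|$, which is false for small $\eps$.
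\end{proof}

\section{Roundness of weakly stable minimal capillary surfaces}\label{sec:round}

In this section, $S$ is closed with $H>0$. We consider a sequence of weakly stable minimal capillary surfaces $\Sigma$ supported on $S$ with $\theta\nearrow\pi$ and show that they become round. We omit the index and pass to subsequences freely. Until Proposition \ref{round}, we assume that $\Sigma$ is connected.

By coordinates at $z\in S$ we mean Euclidean coordinates in which $z=0$ and $n(z)=e_3$. Near $0$, $S$ is then the graph of a function $\psi^z$ with $\psi^z(0)=0$, $\nabla\psi^z(0)=0$, and $\Delta\psi^z(0)=H(z)$. We set
\begin{equation}\label{rho}
\rho=\frac{2\,\eps}{H(z)}.
\end{equation}

\begin{lem}\label{small}
There holds $C^{-1}\eps\leq|\Gamma|\leq C\eps$ and $\int_\Sigma|h|^2\leq C$. Let $z$ be the point of $S$ nearest to the barycenter of $\Gamma$. In coordinates at $z$, we have $\int_\Gamma x'=0$ and, on $\Sigma$,
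$$
|x|\leq C\eps,\qquad|x_3|\leq C\eps^2,\qquad\text{and}\qquad|\nu-e_3|\leq C\eps .
$$
Moreover,
\begin{equation}\label{flux}
\int_\Gamma x\cdot\mu=2\,|\Sigma|=(1+O(\eps))\,\rho\,|\Gamma| .
\end{equation}
\end{lem}
\begin{proof}
Let $\Sigma$ have genus $g$ and $k$ boundary components. We attach disks to obtain a closed Riemann surface of genus $g$. By Appendix \ref{app:classical}, it admits a holomorphic map $(f_1,f_2,f_3)$ to $\mathbb S^2$ of degree at most $(g+3)/2$ with $\int_\Gamma f_i=0$. By weak stability and \eqref{Q1},
$$
0\leq\sum_{i=1}^3Q(f_i)\leq4\pi(g+3)+Q(1)=16\pi-2\pi k-\frac12\int_\Sigma|h|^2-\frac1\eps\int_\Gamma H .
$$
Thus $k\leq8$, $\int_\Sigma|h|^2\leq C$, and $|\Gamma|\leq C\eps$. The monotonicity formula gives $2\pi\leq\int_\Gamma|x-p|^{-1}$ for $p\in\Sigma\setminus\Gamma$. Hence the connected set $\Sigma$ is covered by $8$ balls of radius $|\Gamma|$, and $|x|\leq C|\Gamma|$ on $\Sigma$. The choice of $z$ gives $\int_\Gamma x'=0$.

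The bounds for $x_3$ and $\nu$ hold on $\Gamma$. The first extends to $\Sigma$ by the maximum principle. If the second did not extend with the same constant, the open map $\nu$ would cover the complement of a small cap about $e_3$. Then $f=\min\{\nu_3,0\}$ would be nonzero, vanish near $\Gamma$, and satisfy $Q(f)=0$. Since $Q\geq0$ on $W^{1,2}_0(\Sigma)$, $f$ would be a Jacobi field, contrary to the strong maximum principle.

Finally, $-\Delta d=H(z)+O(\eps)$ on $\Sigma$ by \eqref{trace}. Integration gives $\eps\,|\Gamma|=(H(z)+O(\eps))\,|\Sigma|$. Together with $\operatorname{div}_\Sigma x=2$, this proves \eqref{flux}. Since $|x|\leq C|\Gamma|$, \eqref{flux} implies that $\rho\leq C|\Gamma|$.
\end{proof}

\begin{lem}\label{sharp}
For small $\eps$, $\Sigma$ is a disk and $|\Gamma|\leq(2\pi+O(\eps))\,\rho$.
\end{lem}
\begin{proof}
The vector field
$$
V=x+\sigma\,e_3,\qquad\text{where}\qquad\sigma=x_3+x'\cdot\nabla\psi^z(x')-2\,\psi^z(x'),
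$$
is tangent to $S$. Note that $\sigma-x_3$ and its first two derivatives vanish at $0$. Let $\phi=V\cdot\nu$. By Lemma \ref{small}, we have $|\sigma|+|\phi|\leq C\eps^2$, $|\nabla\sigma|+|\Delta\sigma|\leq C\eps$, and $|\nabla\nu_3|\leq C\eps\,|h|$ on $\Sigma$, as well as $|\Sigma|\leq C\eps^2$ and $\int_\Sigma|h|\leq C\eps$. Since $x\cdot\nu$ and $\nu_3$ are Jacobi fields,
$$
\int_\Sigma\big|\Delta\phi+|h|^2\phi\big|=\int_\Sigma|\nu_3\,\Delta\sigma+2\,\nabla\sigma\cdot\nabla\nu_3|\leq C\eps^3 .
$$
Differentiating $V\cdot n=0$ along $S$ gives $h_S(\bar\mu,V)=D_{\bar\mu}V\cdot n$. By \eqref{robin} and \eqref{frames},
$$
\mathcal R\phi=\nu_3\,\partial_\mu\sigma-n_3\,\partial_{\bar\mu}\sigma=\mu_3-\bar\mu_3+O(\eps^2)=-\eps+O(\eps^2)
$$
on $\Gamma$. Consequently, by \eqref{green},
\begin{equation}\label{dual}
Q(\phi,f)=-\eps\int_\Gamma f+O(\eps^3)\,\sup|f|\qquad\text{for all }f\in C^\infty(\Sigma).
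\end{equation}

On $\Gamma$, we have $\phi=\tan(\alpha)\,V\cdot\mu=\tan(\alpha)\,(x\cdot\mu+O(\eps^3))$. By \eqref{flux}, the mean of $\phi$ over $\Gamma$ is $\bar\phi=(1+O(\eps))\,\eps\rho$. The function $f=1-\phi/\bar\phi$ is uniformly bounded and satisfies $\int_\Gamma f=0$. By weak stability, \eqref{dual}, and \eqref{Q1},
$$
0\leq Q(f)=Q(1)-\frac{Q(\phi,1)+Q(\phi,f)}{\bar\phi}=Q(1)+\frac{|\Gamma|}\rho+O(\eps)\leq2\pi\chi(\Sigma)-\frac{|\Gamma|}{\rho}+O(\eps).
$$
Since $|\Gamma|/\rho$ is bounded away from zero, $\chi(\Sigma)=1$, and the assertion follows.
\end{proof}

\begin{lem}\label{strong}
There holds $|\Gamma|/\rho\to2\pi$, and there are conformal diffeomorphisms $X:\D\to\rho^{-1}\Sigma$ that converge to $\zeta\mapsto(\zeta,0)$ strongly in $W^{1,2}(\D)$.
\end{lem}
\begin{proof}
In this proof, we replace $\Sigma$ by $\rho^{-1}\Sigma$. Then $x_3\to0$ uniformly and the barycenter of $\Gamma$ tends to $0$. By \eqref{flux} and Wirtinger's inequality,
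$$
\int_\Gamma|x-\mu|^2=\int_\Gamma|x|^2-|\Gamma|+o(1)\leq\Big(\frac{|\Gamma|^2}{4\pi^2}-1\Big)|\Gamma|+o(1).
$$
By Lemma \ref{sharp}, it follows that $|\Gamma|\to2\pi$, $|\Sigma|\to\pi$, and $\int_\Gamma|x-\mu|^2\to0$. The derivative of $|x|^2$ along $\Gamma$ is $2\,(x-\mu)\cdot T$, so $|x|\to1$ uniformly on $\Gamma$. Since $\mu\times T=\pm\nu$, the winding number $\frac1{2\pi}\int_\Gamma|x'|^{-2}\,(x\times T)\cdot e_3$ of $\Gamma$ about the vertical axis tends to $\pm1$. Thus $\Sigma$ meets this axis, and we choose $X$ with $X(0)$ on it.

Expand the harmonic map $X$ as $\sum_{j\in\mathbb Z}c_j\,r^{|j|}e^{ij\vartheta}$. Then
$$
c_0\to0,\qquad\sum|c_j|^2\to1,\qquad\text{and}\qquad\sum|j|\,|c_j|^2=|\Sigma|/\pi\to1 .
$$
Hence $\sum_{|j|\geq2}|j|\,|c_j|^2\to0$, and $X$ subconverges strongly to a conformal linear map into $\R^2\times\{0\}$ of area $\pi$. We conclude by composing with an isometry of $\D$.
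\end{proof}

Given $f\in C^{2,1/2}(\partial\D)$ small, let $\Omega_f$ be the compact domain bounded by $\{(1+f(y))\,y:y\in\partial\D\}$.

\begin{prop}\label{round}
Drop the assumption that $\Sigma$ is connected. For small $\eps$, $\Sigma$ is connected and $\rho^{-1}\Sigma$ is a graph over a domain $\Omega_f$, where $f\to0$ in $C^{2,1/2}(\partial\D)$.
\end{prop}
\begin{proof}
Each component of $\Sigma$ is weakly stable and, by \eqref{Q1} and Lemma \ref{strong}, satisfies $Q(1)\leq-2\pi+o(1)$. If there were two components, a locally constant function would violate weak stability.

Let $X$ be as in Lemma \ref{strong}, so that its conformal factor $\lambda$ tends to $1$ in $L^2(\D)$. It suffices to bound $X$ in $C^{2,\gamma}(\D)$ for $\gamma=3/4$. The function $u=d(\rho X)/(\eps\rho)$ satisfies
\begin{equation}\label{serrin}
-\Delta u=L(X,\nu)\,\lambda^2\text{ in }\D,\qquad u=0\text{ and }\partial_ru=-\lambda\text{ on }\partial\D .
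\end{equation}
Here, by \eqref{trace}, the functions $L$ are uniformly Lipschitz and $L(X,\nu)\to2$ uniformly.

By \eqref{conformal}, $\lambda$ is subharmonic. It therefore lies below the harmonic function with the same boundary values as $-\zeta\cdot\nabla u$. The embedding $W^{1,3/2}(\D)\subset L^6(\D)$, the $L^p$-estimates for the Dirichlet problem, and H\"older's inequality give
$$
\|\lambda\|_{L^6}\leq C\,\|u\|_{W^{2,3/2}}\leq C\,\|\lambda\|_{L^3}^2\leq C+C\,\|\lambda-1\|_{L^2}\,\|\lambda-1\|_{L^6}.
$$
The last term can be absorbed. Thus $\lambda$ is bounded in $L^6$, $u$ is bounded in $W^{2,3}$, and $u\to(1-|\zeta|^2)/2$ in $C^1(\D)$. By \eqref{serrin}, $\lambda\to1$ uniformly on $\partial\D$. Since $\log(\lambda\,(1+\nu_3))$ is harmonic, $\lambda\to1$ uniformly on $\D$.

We finish with a bootstrap, in which all bounds are uniform and $p<\infty$ is arbitrary. By \eqref{hopf differential} and M.~Riesz's theorem, $\Phi$ is bounded in $L^p$, so $\nu$ is bounded in $W^{1,p}$. By \eqref{serrin}, $u$ is bounded in $W^{2,p}$ and $\lambda$ in $C^{\gamma}(\partial\D)$. Using the harmonicity of $\log(\lambda\,(1+\nu_3))$ again, $\lambda$ is bounded in $C^\gamma(\D)$. Then \eqref{serrin} bounds $u$ in $C^{2,\gamma}$ and $\lambda$ in $C^{1,\gamma}(\partial\D)$, and \eqref{conformal} bounds $\lambda$ in $C^{1,\gamma}(\D)$. By \eqref{gauss}, $X$ is bounded in $W^{2,p}$ and hence in $C^{1,\gamma}$. By \eqref{hopf differential} and Privalov's theorem, $\Phi$ is bounded in $C^\gamma$. Finally, \eqref{gauss} bounds $X$ in $C^{2,\gamma}$.
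\end{proof}

\section{Linear analysis}\label{sec:linear}

In this section, we write the capillary problem for graphs in a form that is regular at $\eps=0$. Let $\psi_\eps(y)$ be smooth in $(\eps,y)$ near $\{0\}\times\partial\D$. We assume that $\psi_0=P-v$, where $P$ is a harmonic polynomial and
$$
v=-\log|y|\qquad\text{or}\qquad v=\tfrac12\,(1-|y|^2).
$$
Let $\hat f$ be the harmonic extension of $f\in C^{2,1/2}(\partial\D)$ and let $\Lambda f=\partial_r\hat f|_{\partial\D}$. We identify $\Omega_f$ with $\D$ by $y\mapsto(1+\hat f(y))\,y$. By the implicit function theorem, for small $(\eps,f)$, the problem
\begin{equation}\label{dirichlet}
\operatorname{div}\frac{\nabla w}{\sqrt{1+\eps^2|\nabla w|^2}}=0\text{ in }\Omega_f,\qquad w=\psi_\eps\text{ on }\partial\Omega_f
\end{equation}
has a solution $w\in C^{2,1/2}$ that depends smoothly on $(\eps,f)$. By the maximum principle, there is no other solution. For $\eps>0$, the graph of $\eps\,w$ is minimal, and it meets the graph of $\eps\,\psi_\eps$ at an angle whose sine is $\eps\,B(\eps,f)$, where
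$$
B(\eps,f)=\left(\frac{|\nabla w-\nabla\psi_\eps|^2+\eps^2\det(\nabla w,\nabla\psi_\eps)^2}{(1+\eps^2|\nabla w|^2)\,(1+\eps^2|\nabla\psi_\eps|^2)}\right)^{1/2}\in C^{1,1/2}(\partial\D).
$$

\begin{lem}\label{linear}
$B$ is smooth near $(0,0)$ and $B(0,0)=1$. Its derivative with respect to $f$ at $(0,0)$ is $-(\Lambda+1)$ if $v=-\log|y|$ and $-(\Lambda-1)$ if $v=\frac12(1-|y|^2)$.
\end{lem}
\begin{proof}
At $(0,0)$, we have $w-\psi_0=v$, and $\partial_rv=-1$ on $\partial\D$. Differentiating \eqref{dirichlet} shows that the variation of $w$ at a fixed point is $\hat f$. The variation of $B$ is therefore $-\partial_r\hat f-f\,\partial_r^2v$.
\end{proof}

Note that $\Lambda e^{ij\vartheta}=|j|\,e^{ij\vartheta}$. By Schauder theory, $\Lambda+1:C^{2,1/2}(\partial\D)\to C^{1,1/2}(\partial\D)$ is an isomorphism, and $\Lambda-1$ is Fredholm with kernel and cokernel spanned by $y_1,\,y_2$. All of this also holds with $C^{j,1/2}$, $j\geq2$, in place of $C^{2,1/2}$. The solutions constructed below thus converge in every $C^j$ as $\eps\to0$. For $\eps>0$, the resulting capillary surfaces form smooth families by the regularity theory for oblique boundary value problems.

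\section{Proof of Theorem \ref{A} and Theorem \ref{B}}

In this section, $S$ is as in Theorem \ref{A}. With the notation of Appendix \ref{app:ends}, let $b=b^1>0$ and $\rho=b/\eps$.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{ends}, $\psi^1(\rho\,y)=b\log\rho+b\,\psi_\eps(y)$, where
$$
\psi_\eps(y)=\log|y|+\frac1b\,\eta^1\Big(\frac{\eps\,y}{b\,|y|^2}\Big).
$$
By Lemma \ref{linear}, there is a smooth family $f_\eps$ with $f_0=0$ and $B(\eps,f_\eps)=1$. Let $w_\eps$ be the corresponding solution of \eqref{dirichlet} and note that $w_0$ is constant. For $\eps=\sin\theta$, let $\Sigma^1(\theta)$ be the graph of
$$
W_\eps(x')=b\log\rho+b\,w_\eps(x'/\rho)\qquad\text{over}\qquad\rho\,\Omega_{f_\eps}.
$$
This surface is minimal and meets $S^1$ at the angle $\theta$. Its interior lies above $S$. Where $|x'|\geq\rho/2$, this holds because $w_\eps-\psi_\eps$ vanishes on $\partial\Omega_{f_\eps}$ and is $C^1$-close to $-\log|y|$. Where $|x'|\leq\rho/2$, the maximum principle bounds the height of $S$ by $\min W_\eps-b\log2+o(1)$.

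Clearly, $\rho^{-1}\Sigma^1(\theta)$ converges smoothly to $\D\times\{0\}$. Hence $Q$ converges, in the norm of forms on $W^{1,2}(\D)$, to the coercive form $\int_\D|\nabla f|^2+\int_{\partial\D}f^2$. This proves stability.

As $\eps$ decreases to $0$, the domains $\rho\,\Omega_{f_\eps}$ expand with positive speed and exhaust $\R^2$. Moreover, $\eps\,\partial_\eps W_\eps=-b+O(\eps)$ and $\min W_\eps\to\infty$. Thus, for every $\theta_1$ close to $\pi$, the surfaces $\Sigma^1(\theta)$ with $\theta\geq\theta_1$ smoothly foliate the entire region above $\Sigma^1(\theta_1)$ and above the part of $S^1$ outside of $\partial\Sigma^1(\theta_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Every component of $\Sigma$ is stable, so we may assume that $\Sigma$ is connected. By Lemma \ref{disk}, it is a disk. We fix $Z$ as in Section \ref{sec:escape} so large that the top component of $\cl D(S)\setminus\inte Z$, and the bottom component if there is one, are covered by the leaves from Theorem \ref{A}. By Proposition \ref{escape}, $\Sigma$ misses $Z$. Thus $\Gamma$ is a Jordan curve in one of the ends.

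This curve winds around the vertical axis. Otherwise, it bounds a compact domain in the end. Since $S$ and $\Sigma$ are minimal, $\int_\Gamma\bar\mu=\int_\Gamma\mu=0$. By \eqref{frames}, $\int_\Gamma n=0$, which is impossible because $n_3\neq0$ on the end.

The disk $\Sigma$ therefore meets the axis and does not lie in a layer. Turning $S$ upside down if necessary, we may assume that $\Sigma$ lies in the top component. Let $\tau(x)$ be the capillary angle of the leaf through $x$. By the strong maximum principle, $\tau|_\Sigma$ attains both its maximum $\tau_+$ and its minimum $\tau_-$ on $\Gamma$. At these two points, $\Gamma$ touches the boundary of a leaf. The two curves are nested and enclose the axis, so their inner sides in $S^1$ agree there.

Let $\beta$ be the angle between $\Sigma$ and the inner side of $\Gamma$ in $S^1$. It is constant along $\Gamma$. For the leaf $\Sigma^1(\tau)$, the corresponding angle is $\pi-\tau$. Since $\Sigma$ lies below $\Sigma^1(\tau_+)$ and above $\Sigma^1(\tau_-)$,
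$$
\pi-\tau_-\leq\beta\leq\pi-\tau_+ .
$$
Thus $\tau$ is constant on $\Sigma$. It follows that $\Sigma$ is a leaf, and this leaf must be $\Sigma^1(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{C} and Theorem \ref{D}}\label{sec:CD}

In this section, $S$ is closed with $H>0$. Given $z\in S$, we use coordinates at $z$, chosen locally smoothly in $z$, and define $\rho$ by \eqref{rho}. The function $\psi_\eps(y)=\psi^z(\rho\,y)/(\eps\rho)$ extends smoothly in $(\eps,z,y)$ across $\eps=0$. It satisfies
\begin{equation}\label{expansion}
\Delta\psi_\eps=2+4\,\eps\,H(z)^{-2}\,\nabla H(z)\cdot y+O(\eps^2)\qquad\text{and}\qquad\psi_{-\eps}(-y)=\psi_\eps(y).
\end{equation}
In particular, Section \ref{sec:linear} applies with $v=\frac12(1-|y|^2)$. We look for $(f,a)\in C^{2,1/2}(\partial\D)\times\R^2$ with
\begin{equation}\label{system}
B(\eps,f)=1+a\cdot y\text{ on }\partial\Omega_f\qquad\text{and}\qquad\int_{\partial\Omega_f}y\,\sqrt{1+\eps^2(\partial_s\psi_\eps)^2}\,ds=0 .
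\end{equation}
The second equation places the barycenter of the boundary curve on the vertical axis. At $(\eps,f,a)=0$, the linearization of \eqref{system} is the isomorphism
$$
(f,a)\mapsto\Big((1-\Lambda)f-a\cdot y,\ 2\int_{\partial\D}f\,y\Big).
$$
Hence, for small $|\eps|$ and all $z\in S$, there is exactly one solution $(f,a)$ in a fixed neighborhood of $0$. It is smooth in $(\eps,z)$ and vanishes for $\eps=0$.

For $\eps>0$, let $\Sigma_{\eps,z}$ be the graph of $\eps\,w$, dilated by $\rho$. Its boundary lies in $S$. Its interior lies in $D(S)$ because $w-\psi_\eps$ is $C^1$-close to $v$. It is a minimal capillary surface with $\sin\theta=\eps$ if and only if $a=0$. By uniqueness, neither $\Sigma_{\eps,z}$ nor $a\in T_zS$ depends on the choice of coordinates at $z$.

\begin{lem}\label{reduction}
There holds $a=\eps\,G_\eps(z)$, where $G_\eps$ is a smooth family of vector fields on $S$ with $G_\eps=H^{-2}\,\nabla H+O(\eps^2)$ in $C^1(S)$.
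\end{lem}
\begin{proof}
The function $u=w-\psi_\eps$ vanishes on $\partial\Omega_f$. With $\mathbf n$ the outward normal, Rellich's identity gives
$$
\int_{\Omega_f}\Delta u\,\nabla u=\frac12\int_{\partial\Omega_f}|\nabla u|^2\,\mathbf n .
$$
We have $\Delta w=O(\eps^2)$ and $\int_\D v=\pi/4$. By \eqref{expansion} and integration by parts, the left side is $\pi\,\eps\,H^{-2}\,\nabla H+O(\eps^2)$. Since $|\nabla u|=1+a\cdot y+O(\eps^2)$ on $\partial\Omega_f$ and $a=O(\eps)$, the right side is $\pi\,a+O(\eps^2)$. Finally, $a$ is odd in $\eps$ by \eqref{expansion} and uniqueness.
\end{proof}

\begin{lem}\label{index}
Let $\eps>0$ be small and assume that $G_\eps(z)=0$. On $\Sigma=\Sigma_{\eps,z}$, there holds $Q(1)<0$, and $Q$ is positive definite on
$$
E=\Big\{g\in W^{1,2}(\Sigma):\int_\Gamma g=0\text{ and }\int_\Gamma g\,y=0\Big\},\qquad\text{where }y=x'/\rho .
$$
Moreover, there are functions $\phi_\xi$, linear in $\xi\in T_zS$, that are $Q$-orthogonal to $1$ and to $E$ and satisfy
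$$
\phi_\xi=\xi\cdot y+O(\eps)\,|\xi|\text{ on }\Gamma\qquad\text{and}\qquad Q(\phi_\xi)=-\frac{\pi\,\eps\rho}{H(z)^2}\,\big(\nabla^2H(z)(\xi,\xi)+O(\eps)\,|\xi|^2\big).
$$
\end{lem}
\begin{proof}
As $\eps\to0$, $Q$ converges in norm to the form $\int_\D|\nabla g|^2-\int_{\partial\D}g^2$. This form is negative on constants and coercive on the functions whose trace is orthogonal to $1,\,y_1,\,y_2$. This proves the first two assertions.

Move $z$ with velocity $\xi$ and let $\eps\,\phi_\xi$ be the resulting normal speed of $\Sigma_{\eps,z}$. By \eqref{frames}, $\phi_\xi|_\Gamma$ is the speed of $\Gamma$ in the direction $\bar\mu$, which is $\xi\cdot y+O(\eps)\,|\xi|$. Along this family, $\sin\alpha=\eps+\eps^2\,G_\eps\cdot y$. By \eqref{variation},
$$
Q(\phi_\xi,g)=-\frac{\eps}{\cos\alpha}\int_\Gamma(\nabla_\xi G_\eps\cdot y)\,g\qquad\text{for all }g .
$$
This vanishes for $g\in E$ and, by \eqref{system}, for $g=1$. The choice $g=\phi_\xi$ gives the last formula by Lemma \ref{reduction}, since $\nabla H(z)=O(\eps^2)$.
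\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{reduction}, $G_\eps$ has exactly one zero $z(\eps)$ in a fixed neighborhood of $z_0$. It is smooth in $\eps$ and $z(\eps)=z_0+O(\eps^2)$. Let $\Sigma^{z_0}(\theta)=\Sigma_{\eps,z(\eps)}$, where $\eps=\sin\theta$. Then $(\Sigma^{z_0}(\theta)-z_0)/\eps$ converges smoothly to the centered disk of radius $2/H(z_0)$ in $T_{z_0}S$.

In coordinates at $z_0$, $\Sigma^{z_0}(\theta)$ is a graph over a star-shaped domain whose radial function is smooth in $\eps$ and equals $2\,\eps/H(z_0)+O(\eps^2)$. These domains increase with $\eps$, and the boundary curves sweep out a punctured neighborhood of $z_0$. The normal speed $\phi$ with respect to $\eps$ is a Jacobi field that is positive on $\Gamma$. Since $Q$ is positive definite on $W_0^{1,2}(\Sigma)\subset E$, we have $\min\{\phi,0\}=0$, and so $\phi>0$ by the strong maximum principle. The graphs therefore form a smooth foliation.

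By Lemma \ref{index}, $Q\geq0$ on $E\oplus\{\phi_\xi:\xi\in T_{z(\eps)}S\}$, which has codimension one. By \eqref{variation}, $\cos(\alpha)\,Q(\phi,g)=-\int_\Gamma g$ for all $g$. In particular, $Q(\phi)<0$. If there were $g$ with $\int_\Gamma g=0$ and $Q(g)<0$, then $Q$ would be negative definite on the plane spanned by $\phi$ and $g$, which is impossible. Thus $\Sigma^{z_0}(\theta)$ is weakly stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
It suffices to show that every sequence of weakly stable minimal capillary surfaces $\Sigma$ with $\theta\nearrow\pi$ has a subsequence along which the assertion holds. Let $z$ and $f$ be as in Lemma \ref{small} and Proposition \ref{round}. We may assume that $z\to z_0\in S$. Since \eqref{dirichlet} has only one solution, $(f,0)$ solves \eqref{system}. As $f\to0$, it follows that $\Sigma=\Sigma_{\eps,z}$ and $G_\eps(z)=0$. By Lemma \ref{reduction}, $\nabla H(z_0)=0$.

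Let $c$ be the mean of $\phi_\xi$ over $\Gamma$. By weak stability and Lemma \ref{index},
$$
0\leq Q(\phi_\xi-c)=Q(\phi_\xi)+c^2\,Q(1)\leq Q(\phi_\xi).
$$
Hence $\nabla^2H(z_0)\leq0$. By assumption, $\nabla^2H(z_0)<0$. Thus $z=z(\eps)$ and $\Sigma=\Sigma^{z_0}(\theta)$ for small $\eps$.
\end{proof}

\begin{rema}
Nondegeneracy is used only in the last two sentences. For every closed $S$ with $H>0$, weakly stable minimal capillary surfaces with $\theta\nearrow\pi$ can concentrate only at critical points of $H$ where $\nabla^2H\leq0$; cp.~\cite[Remark 8]{EK}.
\end{rema}

\appendix

\section{Minimal capillary surfaces}\label{app:capillary}

We write $x=(x',x_3)\in\R^2\times\R$, $\D_r=\{\zeta\in\R^2:|\zeta|\leq r\}$, and $\D=\D_1$. Let $d$ be the signed distance from $S$ that is positive in $D(S)$ and, near $S$, let $n=Dd$. On $S$, we have $n=-\nu(S)$. Our conventions are $h_S(Y,Y')=-Y\cdot D_{Y'}n$ and $h(Y,Y')=Y\cdot D_{Y'}\nu$. The operators $\nabla$ and $\Delta$ are those of the surface or planar domain on which we work.

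Let $\Sigma$ be a minimal capillary surface with $\theta>\pi/2$. We set $\alpha=\pi-\theta$ and $\eps=\sin\alpha=\sin\theta$. Let $T$ be a unit tangent of $\Gamma$ and $\mu$ its outward co-normal in $\Sigma$. There is a unit normal $\bar\mu$ of $\Gamma$ in $S$ such that
\begin{equation}\label{frames}
\nu=\cos(\alpha)\,n+\eps\,\bar\mu\qquad\text{and}\qquad\mu=\cos(\alpha)\,\bar\mu-\eps\,n .
\end{equation}
Differentiating $\nu\cdot n=\cos\alpha$ along $\Gamma$, and pairing the curvature vector of $\Gamma$ with $n=\cos(\alpha)\,\nu-\eps\,\mu$, we obtain
\begin{equation}\label{boundary}
h(T,\mu)=-h_S(T,\bar\mu)\qquad\text{and}\qquad\eps\,\kappa=h_S(T,T)+\cos(\alpha)\,h(T,T).
\end{equation}
By the Gauss--Bonnet theorem,
\begin{equation}\label{Q1}
Q(1)=2\pi\chi(\Sigma)-\frac12\int_\Sigma|h|^2-\frac1\eps\int_\Gamma H .
\end{equation}
Since $\Sigma$ is minimal, wherever $d$ is smooth,
\begin{equation}\label{trace}
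\Delta d=\tr D^2d-D^2d(\nu,\nu)\qquad\text{on }\Sigma .
\end{equation}
With $\mathcal R\phi=\partial_\mu\phi+(\kappa-H/\eps)\,\phi$, the bilinear form associated with \eqref{Q} is
\begin{equation}\label{green}
Q(\phi,g)=-\int_\Sigma(\Delta\phi+|h|^2\phi)\,g+\int_\Gamma(\mathcal R\phi)\,g .
\end{equation}

\begin{lem}
Let $V:\Sigma\to\R^3$ be tangent to $S$ along $\Gamma$ and let $\phi=V\cdot\nu$. Then
\begin{equation}\label{robin}
\mathcal R\phi=D_\mu V\cdot\nu-h_S(\bar\mu,V).
\end{equation}
If $V$ is the velocity of a family of minimal surfaces with boundary on $S$, and $\dot\alpha:\Gamma\to\R$ is the rate of change of the angle between $\nu$ and $n$, then
\begin{equation}\label{variation}
Q(\phi,g)=-\int_\Gamma\dot\alpha\,g\qquad\text{for all }g .
\end{equation}
\end{lem}
\begin{proof}
Write $V=s\,T+t\,\bar\mu$ on $\Gamma$. Then $\phi=\eps\,t$ and
$$
\partial_\mu\phi=D_\mu V\cdot\nu+s\,h(T,\mu)+t\cos(\alpha)\,h(\mu,\mu).
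$$
By \eqref{boundary}, $\eps\,\kappa-H=-h_S(\bar\mu,\bar\mu)-\cos(\alpha)\,h(\mu,\mu)$, and \eqref{robin} follows. In the second situation, $\phi$ is a Jacobi field and
$$
-\eps\,\dot\alpha=\dot\nu\cdot n+\nu\cdot D_Vn=\eps\,D_\mu V\cdot\nu-\eps\,h_S(\bar\mu,V)=\eps\,\mathcal R\phi .
$$
Now apply \eqref{green}.
\end{proof}

Finally, let $X:\D\to\Sigma$ be a conformal diffeomorphism with induced metric $\lambda^2|d\zeta|^2$, where $\zeta=r\,e^{i\vartheta}$. We view $\nu$ as a map on $\D$. It is holomorphic for a suitable orientation of $\mathbb S^2$, and
\begin{equation}\label{conformal}
\Delta\log\lambda=\tfrac12\,|\nabla\nu|^2=\tfrac12\,\lambda^2|h|^2\text{ in }\D,\qquad\kappa\,\lambda=1+\partial_r\log\lambda\text{ on }\partial\D .
\end{equation}
By the Weierstrass representation, $\log(\lambda\,(1+\nu_3))$ is harmonic where $\nu\neq-e_3$. The Hopf differential $\Phi=X_{\zeta\zeta}\cdot\nu$ is holomorphic, $\lambda^2|\nabla\nu|^2=8\,|\Phi|^2$, and
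\begin{equation}\label{gauss}
X_{\zeta\bar\zeta}=0,\qquad X_{\zeta\zeta}=2\,(\log\lambda)_\zeta\,X_\zeta+\Phi\,\nu .
\end{equation}
By \eqref{boundary}, on $\partial\D$,
\begin{equation}\label{hopf differential}
2\operatorname{Im}(\zeta^2\Phi)=h(X_r,X_\vartheta)=\pm h_S(X_\vartheta,n\times X_\vartheta).
\end{equation}

\section{Complete embedded minimal surfaces with finite total curvature}\label{app:ends}

Let $S$ be as in Theorem \ref{A}. Outside a compact set, $S$ consists of the graphs $S^i$ of functions $\psi^1>\dots>\psi^m$ over the exterior of a disk; see \cite[Proposition 1]{Schoen1}. There are $b^i\in\R$ and functions $\eta^i$, smooth near $0$, such that
\begin{equation}\label{ends}
\psi^i(y)=b^i\log|y|+\eta^i(y/|y|^2).
\end{equation}
Indeed, the Weierstrass representation parametrizes $S^i$ by a punctured disk so that, for some $c\neq0$, both $x_1+ix_2-c/\zeta$ and $x_3+b^i\log|\zeta|$ are smooth across $\zeta=0$. Then $1/(x_1+ix_2)$ is $\zeta$ times a smooth nonvanishing function. It is therefore a smooth coordinate, and \eqref{ends} follows.

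A nonflat properly embedded minimal surface lies in no half-space \cite{HM}. Thus $b^1>0>b^m$, and $S$ meets every plane. By the strong maximum principle, $\cl D(S)$ contains no plane.

A properly embedded minimal surface of bounded curvature has positive reach \cite{MR}. In view of \eqref{ends}, there is thus $d_0>0$ such that $d$ is smooth near $\{|d|\leq d_0\}$ and, on this set,
\begin{equation}\label{decay}
|D^2d|+|D^3d|\leq C\,(1+|x|^2)^{-1/2}.
\end{equation}
Let $A=D^2d$. We have $An=0$. If $\pm k$ are the principal curvatures at the nearest point of $S$, the other eigenvalues of $A$ are $a_1=k/(1+kd)$ and $a_2=-k/(1-kd)$. Hence $-\tr A=2\,d\,|a_1a_2|$. The component of $\nu$ orthogonal to $n$ has length $|\nabla d|$. By \eqref{trace}, on $\Sigma\cap\{d\leq d_0\}$,
\begin{equation}\label{laplace d}
-C\,|\nabla d|^2\leq-\Delta d\leq|A|^2\,d+C\,|\nabla d|^2 .
\end{equation}

\section{Classical results}\label{app:classical}

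Besides linear elliptic theory \cite{GT}, we use the following facts.
\begin{itemize}
\item[$\circ$] (Schoen \cite{Schoen2}) If a compact two-sided minimal surface $\Sigma\subset\R^3$ is stable for variations that fix its boundary, then $|h|\,\dist_\Sigma(\,\cdot\,,\partial\Sigma)$ is bounded by an absolute constant.
\item[$\circ$] (Montel) Let $c>0$. The holomorphic maps $\inte\D\to\mathbb S^2$ that each omit three points at mutual distance at least $c$ have locally uniformly bounded derivatives.
\item[$\circ$] (Brill--Noether \cite[p.~261]{GH}) A closed Riemann surface of genus $g$ admits a nonconstant holomorphic map to $\mathbb S^2$ of degree at most $(g+3)/2$.
\item[$\circ$] (Hersch \cite{Hersch}) A finite measure on $\mathbb S^2$ without atoms can be moved by a M\"obius transformation so that its barycenter is the origin.
\item[$\circ$] (M.~Riesz, Privalov) Let $F$ be holomorphic and smooth on $\D$ with $F(0)=0$. Then $\|F\|_{L^p(\partial\D)}\leq C_p\,\|\operatorname{Im}F\|_{L^p(\partial\D)}$ for $1<p<\infty$ and $\|F\|_{C^\gamma(\D)}\leq C_\gamma\,\|\operatorname{Im}F\|_{C^\gamma(\partial\D)}$ for $0<\gamma<1$.
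\end{itemize}

\end{document}
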